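\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ch}{\overline{\fa^+}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
{\Large \bf On the product formula and the class $I_0$\\[1mm] on symmetric spaces}
\end{center}
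\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Khintchine class $I_0$ on every Riemannian symmetric space $G/K$ of noncompact type: a $K$-invariant probability measure has no indecomposable factor if and only if it is Gaussian. The same holds on the tangent space $\fp$. This extends to arbitrary rank the theorems of Ostrovskii on radial measures in $\R^n$ and of Trukhina on real hyperbolic spaces. The proof rests on a lower bound for the kernel of the iterated product formula. The bound holds on compact subsets of the interior of the support, walls included, and is uniform in the arguments, singular or not. We deduce that every $K$-invariant probability measure is the convolution of a Gaussian measure and at most countably many indecomposable ones. We also show that $I_0$ is trivial on the irreducible compact symmetric spaces of adjoint type.
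\end{abstract}

\section{Introduction}

Let $G/K$ be a Riemannian symmetric space of noncompact type. The $K$-invariant probability measures on $G/K$ form a commutative semigroup under convolution, and so do those on the tangent space $\fp$. This paper concerns the arithmetic of these two semigroups. Our notation is that of \cite{Helga}.

A measure is indecomposable if it is not the unit and has only trivial factorizations. The measures which have no indecomposable factor form the class $I_0$. By a theorem of Khintchine, proved on $G/K$ by Graczyk \cite{Gr99} (see also \cite{GR}), every measure is the convolution of an element of $I_0$ and at most countably many indecomposable measures. The central problem is thus to describe $I_0$. On the real line, $I_0$ contains the Gaussian laws, the Poisson laws and many others, and its description is a classical and difficult question \cite{LO}.

Invariance can change the answer completely. Ostrovskii \cite{Os} showed that among radial measures on $\R^n$, $n\ge2$, only the Gaussian ones belong to $I_0$. Trukhina \cite{Tr} obtained the same result on real hyperbolic spaces, and Voit \cite{Voit} studied the question on hypergroups. These works rely on explicit knowledge of the kernel in the product formula
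\begin{align*}
\phi_\lambda(e^X)\,\phi_\lambda(e^Y)=\int_{\fa^+}\phi_\lambda(e^H)\,k(H,X,Y)\,\delta(H)\,dH,
\end{align*}
that is, of the density of $\delta_{e^X}^\natural\star\delta_{e^Y}^\natural$, where $\delta_{e^X}^\natural=m_K\star\delta_{e^X}\star m_K$.

The $I_0$ characterization of Gaussian measures in higher rank is one of the motivations of the work of Graczyk and Sawyer on this kernel \cite{GS02,GS03,GS10,GS13}. They proved that the kernel exists for regular arguments, and they found the exact conditions on singular $X$ and $Y$ in type $A_n$ \cite{GS10} and on the noncompact Grassmannians \cite{GS13}. Gupta and Hare \cite{GH} treated any number of factors on the classical spaces, and Hare and He \cite{HH} studied the exceptional ones. The arithmetic problem, however, requires a lower bound for the kernel and not only its existence. To our knowledge, $I_0$ has not been determined on any symmetric space of noncompact type of rank greater than one.

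We solve the problem for all of them. We prove that on $G/K$ and on $\fp$, {\it a $K$-invariant probability measure belongs to $I_0$ if and only if it is Gaussian} (Theorem \ref{Main}). The sufficiency (Proposition \ref{Cramer}) is Cram\'er's theorem, obtained by Graczyk \cite{Gr94} for irreducible $G/K$. The necessity is the new part.

We do not use any formula for the kernel. We work instead with a bounded number of factors, large enough for the support of their convolution to be a full Kostant polytope (Proposition \ref{Support}). The theorems of Kapovich, Leeb and Millson \cite{KLM} on polygons then give a uniform lower bound for the density (Theorem \ref{Lower}). With this bound, we show that every nontrivial Poisson measure has a factor which is not infinitely divisible (Theorem \ref{Poisson}).

In the last part of the paper, we deduce the factorization of an arbitrary invariant measure (Corollary \ref{Fact}) and we treat compact spaces, including the compact Grassmannians (Theorem \ref{Compact}).

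\section{Basic properties}\label{basic}

Let $G$ be a connected semisimple Lie group with finite center and without compact factors, and let $\fg=\fk\oplus\fp$ be a Cartan decomposition. The group $K$ is connected, and $m_K$ is its normalized Haar measure. We fix a Cartan subspace $\fa\subset\fp$, identified with its dual, with root system $\Sigma$, simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$.

The simple ideals of $\fg$ give decompositions $\fp=\fp_1\oplus\dots\oplus\fp_s$ and $\fa=\fa_1\oplus\dots\oplus\fa_s$. The $\fp_i$ are nontrivial, irreducible and pairwise inequivalent under $K$, and so are the $\fa_i$ under $W$. We write $Z^{(i)}$ for the component of $Z$ in $\fp_i$. We say that $X\in\fp$ is {\bf nondegenerate} if $X^{(i)}\ne0$ for all $i$. If $\fg$ is simple, this only means that $X\neq0$.

{\bf The curved case and the flat case.} The letter $\cG$ denotes either $G$ or the motion group $K\ltimes\fp$. In the second case, $e^Z$ stands for the translation by $Z$. In both cases, $Z\mapsto e^ZK$ is an analytic diffeomorphism of $\fp$ onto $\cG/K$. We use it to identify the $K$-biinvariant measures on $\cG$ with the $K$-invariant measures on $\fp$.

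The bounded $K$-invariant measures form a commutative Banach algebra, with unit $\delta_0$. We denote by $\cM$ the semigroup of probability measures in this algebra, with the topology of weak convergence. The measure $\delta^\natural_{e^X}$ is the invariant probability on the orbit $\cO_X=\Ad(K)X$. We write $\vol$ for the $\cG$-invariant measure, which has a continuous positive density on $\fp$, and $\vol_A$ for its restriction to a set $A$.

{\bf The spherical transform.} For $\lambda\in\fa$, the spherical functions are
\begin{align}\label{spherical}
\phi_\lambda(e^Z)=\int_K e^{\langle i\lambda-\rho,H(e^Zk)\rangle}\,dk
\quad\hbox{and}\quad
\phi_\lambda(e^Z)=\int_K e^{i\langle\lambda,\Ad(k)Z\rangle}\,dk
\end{align}
in the curved and the flat case respectively, where $H(\cdot)$ is the Iwasawa projection. We set $\rho=0$ in the flat case. These functions are $W$-invariant in $\lambda$, and $|\phi_\lambda|\le\phi_0\le1$. In the curved case they vanish at infinity. The transform $\hat\mu(\lambda)=\int\phi_\lambda\,d\mu$ is multiplicative and injective on bounded $K$-invariant measures.

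There is no nonzero $K$-invariant linear form on $\fp$, and the invariant quadratic forms are the combinations of the $|Z^{(i)}|^2$. Moreover, $\phi_\lambda$ is an eigenfunction of the Laplacian of the $i$-th factor, with eigenvalue $-c_i(\lambda)$, where $c_i(\lambda)=|\lambda^{(i)}|^2+|\rho^{(i)}|^2$. It follows that
\begin{align}\label{Taylor}
\phi_\lambda(e^Z)=1-\sum_{i=1}^s c_i(\lambda)\,\frac{|Z^{(i)}|^2}{2\dim\fp_i}+O(|Z|^3),\qquad Z\to0.
\end{align}
In particular, with $\omega(Z)=\min(1,|Z|^2)$, we have
\begin{align}\label{omega}
|1-\phi_\lambda(e^Z)|\le C_\lambda\,\omega(Z),\qquad Z\in\fp.
\end{align}

For a bounded $K$-invariant real measure $\eta$, not necessarily positive, we put
\begin{align*}
\Pi(\eta)=e^{-\eta(\fp)}\sum_{n=0}^\infty\frac{\eta^{\star n}}{n!}.
\end{align*}
This measure has total mass $1$, and $\Pi(\eta+\eta')=\Pi(\eta)\star\Pi(\eta')$.

\begin{definition}
The {\bf Gaussian} measures are the heat kernel measures $\gamma_t$, $t\in[0,\infty)^s$, given by $\hat\gamma_t(\lambda)=\exp(-\sum_i t_i\,c_i(\lambda))$. The {\bf Poisson} measures are the measures $\Pi(\nu)$ with $\nu\ge0$. We call $\Pi(\nu)$ nontrivial if $\nu(\fp\setminus\{0\})>0$.
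\end{definition}

\begin{definition}
If $\mu=\mu'\star\mu''$ with $\mu',\mu''\in\cM$, then $\mu'$ is a {\bf factor} of $\mu$. A measure $\mu\ne\delta_0$ is {\bf indecomposable} if in each such factorization, $\mu'$ or $\mu''$ equals $\delta_0$. The class $I_0$ consists of the $\mu\in\cM$ without indecomposable factors.
\end{definition}

A factor of an element of $I_0$ is again in $I_0$. As usual, $\mu$ is infinitely divisible if it has an $n$-th convolution root in $\cM$ for every $n$.

{\bf Supports.} We will use Theorems 1.1, 1.2 and 1.3 of \cite{KLM} in the following form. Here $a(g)\in\ch$ is the Cartan projection of $g\in G$.

\begin{theorem}[Kapovich, Leeb, Millson]\label{KLM}
Let $l\ge2$ and $X_1,\dots,X_l\in\ch$. Then
\begin{align*}
a(e^{X_1}K\cdots Ke^{X_l})=(\cO_{X_1}+\dots+\cO_{X_l})\cap\ch.
\end{align*}
This set is a convex polytope. It depends on $G$ only through the Euclidean space $\fa$ and the group $W$.
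\end{theorem}

For a $K$-invariant set $A\subset\fp$, let $[A]=\{e^Zk\colon Z\in A,\ k\in K\}\subset\cG$. Then
\begin{align}\label{sum}
[A]\,[B]=[A+B].
\end{align}
This is clear in the flat case, and it is Theorem \ref{KLM} with $l=2$ in the curved case.

We put $P_X=\conv\cO_X$. By Kostant's convexity theorem (see \cite[Ch.~IV]{Helga}),
\begin{align}\label{Kostant}
P_X\cap\ch=\Big\{H\in\ch\colon X-H=\sum_j b_j\alpha_j\ \hbox{with all}\ b_j\ge0\Big\},\qquad X\in\ch.
\end{align}
If $X$ is nondegenerate, then $0$ is an interior point of $P_X$. Indeed, $\cO_X$ spans $\fp$ and has barycenter $0$, so a linear form which is nonnegative on $\cO_X$ is zero.

\begin{lemma}\label{tight}
(i) Let $Y,Z\in\fp$ with $Z\ne0$. The measure $\delta^\natural_{e^Y}\star\delta^\natural_{e^Z}$ gives mass at least $1/6$ to the set $\{Z'\colon|Z'|>|Z|/2\}$.\\
(ii) The factors of the members of a tight family in $\cM$ form a tight family. In particular, for $\mu\in\cM$, the pairs $(\mu',\mu'')$ with $\mu'\star\mu''=\mu$ form a compact set.
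\end{lemma}

\begin{proof}
Let $E$ be the set of $k\in K$ such that $d(ke^ZK,e^{-Y}K)\le|Z|/2$, and let $u=m_K(E)$. The mass in (i) is $1-u$. Since $\cG/K$ has nonpositive curvature, the exponential map does not decrease distances. Hence $|\Ad(k)Z-\Ad(k')Z|\le|Z|$ for $k,k'\in E$, and
\begin{align*}
2|Z|^2=\int_K\int_K|\Ad(k)Z-\Ad(k')Z|^2\,dk\,dk'\le u^2|Z|^2+4(1-u^2)|Z|^2.
\end{align*}
Thus $u^2\le2/3$, which gives (i). It follows that
\begin{align*}
\mu''(|Z|>R)\le6\,(\mu'\star\mu'')(|Z|>R/2)
\end{align*}
for every $R>0$. This inequality and the weak continuity of convolution give (ii).
\end{proof}

\section{Sufficiency of the Gaussian condition}

The following result is proved in \cite{Gr94} for irreducible $G/K$. We include the argument, which is a reduction to the Euclidean theorem through the Abel transform.

\begin{proposition}\label{Cramer}
Every factor of a Gaussian measure is Gaussian. Consequently, the Gaussian measures belong to $I_0$.
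\end{proposition}

\begin{proof}
By (\ref{spherical}), for each $\mu\in\cM$, the function $\hat\mu/\hat\mu(0)$ is the characteristic function of a probability measure on $\fa$. Suppose that $\mu'\star\mu''=\gamma_t$. Cram\'er's theorem on the Euclidean space $\fa$ (see \cite{LO}) gives
\begin{align*}
\hat\mu'(\lambda)=\hat\mu'(0)\,e^{i\langle b,\lambda\rangle-Q(\lambda)},
\end{align*}
where $Q$ is a nonnegative quadratic form. The $W$-invariance forces $b=0$ and $Q(\lambda)=\sum_i t_i'|\lambda^{(i)}|^2$ with $t_i'\ge0$. So $\mu'$ is a multiple of $\gamma_{t'}$, and the two are equal since both have mass $1$. Finally, $\gamma_{t'}=\gamma_{t'/2}\star\gamma_{t'/2}$ is never indecomposable.
\end{proof}

\section{Positivity of the kernel}

We first find the support of the convolution powers of an orbital measure.

\begin{definition}
We denote by $l_0$ the largest $n$ such that some set of simple roots generates a subsystem with Weyl group of type $A_{n-1}$.
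\end{definition}

The values of $l_0$ for irreducible $\Sigma$ are given in Table \ref{tab}. In general, $l_0$ is the maximum over the irreducible components.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\Sigma$&$A_r$&$B_r$, $C_r$, $BC_r$ ($r\ge2$), $D_r$ ($r\ge4$), $E_r$&$F_4$&$BC_1$, $G_2$\\ \hline
$l_0$&$r+1$&$r$&$3$&$2$\\ \hline
\end{tabular}
\end{center}
\caption{The integer $l_0$}\label{tab}
\end{table}

For complex $G$, Tsanov \cite{Ts} has shown that the convexity of an $l$-fold sum of an orbit is decided on the Levi subgroups. The next proof uses the same kind of reduction.

\begin{proposition}\label{Support}
If $l\ge l_0$, then the support of $(\delta_{e^X}^\natural)^{\star l}$ is $l\,P_X$ for every $X\in\fp$. If $l<l_0$, this fails for some $X$.
\end{proposition}

\begin{proof}
Let $X\in\ch$. By (\ref{sum}), the support is the $l$-fold sum $\cO_X+\dots+\cO_X$, which is contained in $l\,P_X$. By Theorem \ref{KLM} and (\ref{Kostant}), the intersections of these two sets with $\ch$ are convex and depend only on $(\fa,W)$. We may therefore assume that $\fg$ is complex, so that $\fp=i\fk$. For the first assertion, it is enough to show that $l\,H$ lies in the $l$-fold sum for every extreme point $H$ of $P_X\cap\ch$.

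Write $X-H=\sum_{j\in J}b_j\alpha_j$ with all $b_j>0$. We claim that $\alpha_j(H)=0$ for all $j\in J$. Suppose that $\alpha_i(H)>0$ for some $i\in J$. Choose $V\ne0$ in the span of the $\alpha_j$, $j\in J$, with $\alpha_j(V)=0$ for $j\in J\setminus\{i\}$. If $h\notin J$ and $\alpha_h(H)=0$, then
\begin{align*}
0=\alpha_h(X)+\sum_{j\in J}b_j\,(-\langle\alpha_h,\alpha_j\rangle)
\end{align*}
is a sum of nonnegative terms. So $\alpha_h$ is orthogonal to all $\alpha_j$, $j\in J$, and $\alpha_h(V)=0$. By (\ref{Kostant}), $H\pm\epsilon V\in P_X\cap\ch$ for small $\epsilon$. This contradiction proves the claim.

The root system generated by the $\alpha_j$, $j\in J$, contains a closed subsystem of the same rank and of type $A_{n_1-1}\times\dots\times A_{n_h-1}$, with all $n_i\le l_0$. To see this, we treat each irreducible component separately. We keep a component of type $A$. We take $A_3\times A_1^{2m-2}$ in $D_{2m+1}$ and $A_2^3$ in $E_6$. Every other component has a basis of strongly orthogonal roots, which gives a product of copies of $A_1$.

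We obtain commuting subalgebras $\mathfrak{su}(n_i)\subset\fk$ which centralize $H$, and $X=H+Y_1+\dots+Y_h$, where $Y_i$ is a traceless real diagonal matrix of size $n_i$. It remains to see that if $Y$ is such a matrix, of size $n\le l$, then $0$ is a sum of $l$ unitary conjugates of $Y$. Conjugation by the Fourier matrix turns $Y$ into a matrix $Y'$ with zero diagonal. If $\zeta=e^{2\pi i/l}$ and $u=\diag[1,\zeta,\dots,\zeta^{n-1}]$, then
\begin{align*}
\sum_{j=0}^{l-1}u^j\,Y'\,u^{-j}=0.
\end{align*}
This proves the first assertion.

For the second, let $J$ be of type $A_{n-1}$ with $n=l_0$. Choose $X=H+Y\in\ch$, where $\alpha_j(H)=0$ for $j\in J$ and $Y=\diag[1,0,\dots,0]-I_n/n$. Then $H\in P_X$. Choose also $V\in\ch$ with $\alpha_j(V)=0$ exactly for $j\in J$. The maximum of $\langle\cdot,V\rangle$ on $\cO_X$ is $\langle X,V\rangle=\langle H,V\rangle$, and it is attained exactly on the orbit of $X$ under the centralizer of $V$ in $K$. If $l\,H$ is a sum of $l$ points of $\cO_X$, all of them must lie in that smaller orbit. Then $(l/n)\,I_n$ is a sum of $l$ projections of rank one, so $l\ge n$.
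\end{proof}

We now come to the lower bound. The point $X$ may be singular, and the set $\Omega$ may contain singular points, the origin in particular.

\begin{theorem}\label{Lower}
Let $X\in\fp$ be nondegenerate, let $l\ge2\,l_0$, and let $\Omega$ be a compact subset of the interior of $l\,P_X$. There exist $c>0$ and a neighbourhood $\cV$ of $X$ in $\fp$ such that
\begin{align*}
\delta^\natural_{e^{X_1}}\star\dots\star\delta^\natural_{e^{X_l}}\ge c\,\vol_\Omega
\qquad\hbox{for all }X_1,\dots,X_l\in\cV.
\end{align*}
\end{theorem}

\begin{proof}
Write $P=P_X$. For $n\ge1$, define an analytic map $T_n\colon K^n\times\fp^n\to\fp$ by
\begin{align*}
e^{T_n(k_1,\dots,k_n;X_1,\dots,X_n)}K=k_1e^{X_1}\cdots k_ne^{X_n}K.
\end{align*}
The measure $\delta^\natural_{e^{X_1}}\star\dots\star\delta^\natural_{e^{X_n}}$ is the image of the Haar measure of $K^n$ under $T_n(\,\cdot\,;X_1,\dots,X_n)$. Put $T_n^X=T_n(\,\cdot\,;X,\dots,X)$. Let $R_n$ be the image under $T_n^X$ of the set of points where its derivative is surjective. The set $R_n$ is $K$-invariant.

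\medskip\noindent{\bf Step 1.} {\it The set $R_{l_0}$ is dense in $l_0P$.}

By Proposition \ref{Support}, the image of $T^X_{l_0}$ is $l_0P$, which has nonempty interior. By Sard's theorem, the derivative is surjective at some point. Since the map is analytic and $K^{l_0}$ is connected, such points are dense in $K^{l_0}$. Their images are therefore dense in $l_0P$.

\medskip\noindent{\bf Step 2.} {\it The set $R_l$ contains the interior of $l\,P$.}

Let $n=l-l_0\ge l_0$. By Proposition \ref{Support}, $[nP]=(Ke^X)^nK$. Each element of this set acts on $\cG/K$ as a diffeomorphism. Differentiating in the last $l_0$ variables only, we get $[nP]\,[R_{l_0}]\subset[R_l]$. By (\ref{sum}), this means that
\begin{align*}
nP+R_{l_0}\subset R_l.
\end{align*}
Let $Z$ be interior to $l\,P$. Then $(n/l)Z$ is interior to $nP$. By Step 1, we can choose $Z'\in R_{l_0}$ so close to $(l_0/l)Z$ that $Z-Z'\in nP$. Hence $Z\in R_l$.

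\medskip\noindent{\bf Step 3.} {\it The lower bound.}

Let $Z\in\Omega$. By Step 2, $Z=T_l^X({\bf k})$ for a point ${\bf k}$ where the derivative is surjective. Choose coordinates $(u,v)$ on $K^l$ near ${\bf k}$ such that $\partial T^X_l/\partial u$ is invertible at ${\bf k}$. With ${\bf X}=(X_1,\dots,X_l)$, the map
\begin{align*}
(u,v,{\bf X})\mapsto(T_l(u,v;{\bf X}),v,{\bf X})
\end{align*}
is a local diffeomorphism at $({\bf k};X,\dots,X)$. Its inverse is defined on a product $A\times B\times\cV^l$ of open sets, with $Z\in A$ and $X\in\cV$. After shrinking these sets, the Jacobian of the inverse and the density of the Haar measure are bounded below there. The change of variables formula then gives $c>0$ such that
\begin{align*}
m_K^{\otimes l}\{{\bf k}'\in K^l\colon T_l({\bf k}';{\bf X})\in E\}\ge c\,\vol(E)
\end{align*}
for every Borel set $E\subset A$ and every ${\bf X}\in\cV^l$. Finitely many of the sets $A$ cover $\Omega$. We take the smallest of the constants and the intersection of the neighbourhoods $\cV$.
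\end{proof}

\section{Necessity of the Gaussian condition}

We begin by reducing the problem to Poisson measures. On $G/K$, the next proposition is a consequence of \cite{Gr99} and of the L\'evy--Khintchine formula of Gangolli \cite{Ga}. We give a direct proof by Khintchine's method, since we need it in the flat and compact cases as well.

\begin{lemma}\label{dispersion}
Let $\mu\in\cM$. There exist $c>0$ and a continuous function $D$ on the set of factors of $\mu$ such that $D(\mu'\star\mu'')=D(\mu')+D(\mu'')$ whenever $\mu'\star\mu''$ is a factor of $\mu$, and
\begin{align}\label{Dlow}
D(\mu')\ge c\int\omega\,d\mu'.
\end{align}
In particular, $D(\mu')>0$ unless $\mu'=\delta_0$.
\end{lemma}

\begin{proof}
In the curved case, take $D(\mu')=-\log\hat\mu'(0)\ge\int(1-\phi_0)\,d\mu'$. The function $\phi_0$ is positive definite and vanishes at infinity. So the set where it equals $1$ is a compact subgroup containing $K$, hence it is $K$. Since all $\rho^{(i)}$ are nonzero, (\ref{Taylor}) now gives $1-\phi_0\ge c\,\omega$.

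In the flat case, we regard $\hat\mu'$ as the usual characteristic function on $\fp$. Choose a ball $B\subset\fp$ centered at $0$ on which $|\hat\mu|\ge1/2$. Then $|\hat\mu'|\ge1/2$ on $B$ for all factors $\mu'$, and we take $D(\mu')=-\int_B\log|\hat\mu'(\lambda)|^2\,d\lambda$. Let $\check\mu'$ be the image of $\mu'$ under $Z\mapsto-Z$. Since $\int_B(1-\cos\langle\lambda,Z\rangle)\,d\lambda\ge c'\omega(Z)$ with $c'>0$, we have
\begin{align*}
D(\mu')\ge\int_B(1-|\hat\mu'|^2)\,d\lambda\ge c'\int\omega\,d(\check\mu'\star\mu')\ge\frac{c'}{24}\int\omega\,d\mu'.
\end{align*}
The last inequality comes from Lemma \ref{tight}~(i).
\end{proof}

\begin{proposition}\label{Khin}
Let $\mu\in I_0$. Then $\mu$ is infinitely divisible. Moreover, $\mu$ is Gaussian or has a nontrivial Poisson factor.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it For each $n$, we can write $\mu=\mu_{n,1}\star\dots\star\mu_{n,2^n}$ with $D(\mu_{n,j})=2^{-n}D(\mu)$.}

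Every factor of $\mu$ other than $\delta_0$ splits into two factors other than $\delta_0$. By splitting the smaller one repeatedly, we see that it has factors on which $D$ is positive and arbitrarily small.

Now let $\tau$ be a factor of $\mu$. By Lemma \ref{tight}, there is a factorization $\tau=\tau'\star\tau''$ which minimizes $|D(\tau')-D(\tau'')|$. The minimum is $0$, for otherwise we could decrease it by moving a small factor from one side to the other. Step 1 follows by induction on $n$.

\medskip\noindent{\bf Step 2.} {\it If $\Lambda_n=\sum_j\mu_{n,j}$, then $\Pi(\Lambda_n)\to\mu$ weakly.}

Fix $\lambda$ and put $z_j=\hat\mu_{n,j}(\lambda)$. We have $|z_j|\le1$, and $|1-z_j|\le C'_\lambda2^{-n}$ by (\ref{omega}) and (\ref{Dlow}). Therefore
\begin{align*}
\Big|\prod_jz_j-\prod_je^{z_j-1}\Big|\le\sum_j|z_j-e^{z_j-1}|\le\sum_j|1-z_j|^2\longrightarrow0.
\end{align*}
So the transforms of the $\Pi(\Lambda_n)$ converge pointwise to $\hat\mu$. In the flat case we apply L\'evy's continuity theorem. In the curved case the $\phi_\lambda$ vanish at infinity, so every vague limit point of the sequence has transform $\hat\mu$ and equals $\mu$. As $\mu$ has mass $1$, the convergence is weak.

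For each $N$, the measures $\Pi(\Lambda_n/N)$ are factors of the $\Pi(\Lambda_n)$. By Lemma \ref{tight} they have a limit point in $\cM$, which is an $N$-th root of $\mu$. Thus $\mu$ is infinitely divisible.

\medskip\noindent{\bf Step 3.} {\it The alternative.}

Suppose first that there are $\epsilon,b>0$ such that $\Lambda_n(|Z|\ge\epsilon)\ge b$ for infinitely many $n$. For these $n$, let $\nu_n\le\Lambda_n$ be the restriction of $\Lambda_n$ to $\{|Z|\ge\epsilon\}$, rescaled to have mass $b$. Then
\begin{align*}
\Pi(\Lambda_n)=\Pi(\nu_n)\star\Pi(\Lambda_n-\nu_n).
\end{align*}
Both sequences of factors are tight. So is $(\nu_n)$, because $\nu_n\le e^b\,\Pi(\nu_n)$. Along a subsequence, $\nu_n$ converges to a measure $\nu$ of mass $b$ carried by $\{|Z|\ge\epsilon\}$, and $\Pi(\nu)$ is a nontrivial Poisson factor of $\mu$.

Otherwise, $\Lambda_n(|Z|\ge\epsilon)\to0$ for every $\epsilon>0$. By (\ref{Dlow}), $\int\omega\,d\Lambda_n\le D(\mu)/c$. So along a subsequence the limits
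\begin{align*}
t_i=\lim_n\int_{|Z|\le1}\frac{|Z^{(i)}|^2}{2\dim\fp_i}\,d\Lambda_n(Z)
\end{align*}
exist, and (\ref{Taylor}) gives $\int(1-\phi_\lambda)\,d\Lambda_n\to\sum_it_i\,c_i(\lambda)$. By Step 2, $\mu=\gamma_t$.
\end{proof}

We now exclude the Poisson measures. The idea of subtracting a small measure in the exponent, and of absorbing the negative terms in higher convolution powers, goes back to L\'evy and Cram\'er on the line (see \cite{Cr,LO}). Theorem \ref{Lower} allows us to apply it to an arbitrary Poisson measure.

\begin{theorem}\label{Poisson}
Every nontrivial Poisson measure has a factor which is not infinitely divisible.
\end{theorem}

\begin{proof}
Let $\Pi(\nu)$ be the given measure. We will construct a real measure $\eta\le\nu$, with $\eta(E)<0$ for some Borel set $E\subset\fp\setminus\{0\}$, such that $\Pi(\eta)\ge0$. For this purpose we may replace $\nu$ by its restriction to any $K$-invariant Borel set.

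\medskip\noindent{\bf Step 1.} {\it Localization near one orbit.}

There is a nonempty set $I\subset\{1,\dots,s\}$ such that $\nu$ charges the set of those $Z$ with $Z^{(i)}\ne0$ exactly for $i\in I$. We restrict $\nu$ to this set, and we choose in it a point $X$ of the support of the restricted measure. The measures carried by $\bigoplus_{i\in I}\fp_i$ form the convolution algebra of the corresponding factor of $\cG/K$. We construct $\eta$ on that factor. In Steps 1 to 3, we may thus assume that $X$ is nondegenerate.

Put $P=P_X$, $m=2\,l_0$ and $\Omega_n=(n-\frac12)P$ for $n\geq 1$. Since $0$ is interior to $P$, the set $\Omega_n$ is a compact subset of the interior of $nP$. Choose an open neighbourhood $\cV$ of $X$ for which Theorem \ref{Lower} holds with $l=n$ and $\Omega=\Omega_n$, for all $m\le n<2m$. We take it small enough that
\begin{align*}
\cV\subset\Big(1+\frac1{8m}\Big)P\ \setminus\ \frac12\,P.
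\end{align*}
We restrict $\nu$ further to $\Ad(K)\cV$. It remains nonzero. Since $\nu=\int\delta^\natural_{e^Z}\,d\nu(Z)$, integration of the bound in Theorem \ref{Lower} gives $c>0$ such that
\begin{align}\label{nu}
\nu^{\star n}\ge c\,\vol_{\Omega_n},\qquad m\le n<2m.
\end{align}

\medskip\noindent{\bf Step 2.} {\it Let $\sigma=\vol_{\frac14P}$ and $\eta=\nu-\epsilon\,\sigma$, where $0<\epsilon\le1$. There is a constant $C$, independent of $\epsilon$, such that}
\begin{align}\label{eta}
\eta^{\star n}\ge\nu^{\star n}-C\epsilon\,\vol_{\Omega_n},\qquad1\le n<2m.
\end{align}

Indeed,
\begin{align*}
\eta^{\star n}=\nu^{\star n}+\sum_{j=1}^n\binom nj(-\epsilon)^j\,\nu^{\star(n-j)}\star\sigma^{\star j}.
\end{align*}
For $j\ge1$, the measure $\nu^{\star(n-j)}\star\sigma^{\star j}$ has a bounded density with respect to $\vol$, because $\sigma$ has one. By (\ref{sum}) and the convexity of $P$, it is carried by $R\,P$, where
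\begin{align*}
R=(n-j)\Big(1+\frac1{8m}\Big)+\frac j4\le n-\frac{3j}4+\frac14\le n-\frac12.
\end{align*}
This proves (\ref{eta}).

\medskip\noindent{\bf Step 3.} {\it If $2\,C\epsilon\le c/m!$, then $\Pi(\eta)\ge0$.}

By (\ref{nu}) and (\ref{eta}), $\eta^{\star n}\ge0$ for $m\le n<2m$. Every integer $n\ge m$ is a sum of integers from this range, so $\eta^{\star n}\ge0$ for all $n\ge m$. For the initial terms of the series, we use the inclusions $\Omega_n\subset\Omega_m$, $n\le m$, and obtain
\begin{align*}
\sum_{n=0}^m\frac{\eta^{\star n}}{n!}\ge\frac{\nu^{\star m}}{m!}-C\epsilon\sum_{n=1}^m\frac1{n!}\,\vol_{\Omega_m}
\ge\Big(\frac c{m!}-2\,C\epsilon\Big)\vol_{\Omega_m}\ge0.
\end{align*}
We fix such an $\epsilon$. Then $\Pi(\eta)\in\cM$, and it is a factor of $\Pi(\nu)=\Pi(\eta)\star\Pi(\epsilon\sigma)$, hence of the original Poisson measure.

\medskip\noindent{\bf Step 4.} {\it The measure $\Pi(\eta)$ is not infinitely divisible.}

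Suppose that $\tau^{\star n}=\Pi(\eta)$ with $\tau\in\cM$. The transforms of $\tau$ and $\Pi(\eta/n)$ are continuous functions on $\fa$ with the same $n$-th power, which has no zeros. Both are positive at $\lambda=0$. They are therefore equal, and $\tau=\Pi(\eta/n)$. The set $E=\frac14P\setminus\{0\}$ satisfies $\nu(E)=0$ and $\sigma(E)>0$, so
\begin{align*}
\Pi(\eta/n)(E)=-\frac{\epsilon\,\sigma(E)}n+O\Big(\frac1{n^2}\Big).
\end{align*}
This is negative for large $n$, and then $\tau$ cannot exist.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{Main}
Let $G/K$ be any Riemannian symmetric space of noncompact type. A $K$-invariant probability measure on $G/K$, or on the flat space $\fp$, belongs to $I_0$ if and only if it is Gaussian.
\end{theorem}

\begin{proof}
The Gaussian measures are in $I_0$ by Proposition \ref{Cramer}. Suppose that $\mu\in I_0$ is not Gaussian. By Proposition \ref{Khin}, it has a nontrivial Poisson factor. By Theorem \ref{Poisson}, it then has a factor which is not infinitely divisible. That factor lies in $I_0$, which contradicts the first assertion of Proposition \ref{Khin}.
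\end{proof}

The following example shows what the construction gives for a very singular orbit.

\begin{example}
Let $G={\bf SO}_0(p,q)$ with $q>p\ge2$. We identify $\fp$ with the real $p\times q$ matrices, and we take for $X$ the matrix with singular values $1,0,\dots,0$. Then $P_X$ consists of the matrices whose singular values satisfy $H_1+\dots+H_p\le1$, and $l_0=p$.

Graczyk and Sawyer \cite{GS13} showed that $(\delta^\natural_{e^X})^{\star l}$ is singular for $l<p$ and absolutely continuous for $l=p$. By Proposition \ref{Support}, for $l\ge p$ its support is the whole body $H_1+\dots+H_p\le l$. By Theorem \ref{Lower}, for $l\ge2p$ its density is locally bounded below on $H_1+\dots+H_p<l$.

Let $\sigma$ be the invariant measure restricted to $H_1+\dots+H_p\le1/4$. For small $\epsilon>0$,
\begin{align*}
\Pi(\delta^\natural_{e^X})=\Pi(\delta^\natural_{e^X}-\epsilon\,\sigma)\star\Pi(\epsilon\,\sigma)
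\end{align*}
is a factorization in $\cM$ whose first factor is not infinitely divisible. So Raikov's theorem, by which the factors of a Poisson law on $\R$ are translates of Poisson laws, has no analogue here.
\end{example}

\section{Applications}

Theorem \ref{Main} identifies the unknown term in Khintchine's factorization.

\begin{cor}\label{Fact}
Every $K$-invariant probability measure on $G/K$ or on $\fp$ can be written as
\begin{align*}
\mu=\gamma_t\star\kappa_1\star\kappa_2\star\cdots,
\end{align*}
where $\gamma_t$ is Gaussian and $(\kappa_j)$ is an empty, finite or infinite sequence of indecomposable measures. If $\mu$ has an atom, in particular if $\mu$ is a Poisson measure, then $\gamma_t=\delta_0$.
\end{cor}

\begin{proof}
Put $\mu_0=\mu$ and let $D$ be as in Lemma \ref{dispersion}. If $\mu_n\notin I_0$, write $\mu_n=\kappa_{n+1}\star\mu_{n+1}$, where $\kappa_{n+1}$ is indecomposable and $D(\kappa_{n+1})$ is at least half the supremum of $D$ over the indecomposable factors of $\mu_n$. If the process stops, the last $\mu_n$ is Gaussian by Theorem \ref{Main}.

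Otherwise $\sum_jD(\kappa_j)\le D(\mu)$. By (\ref{omega}) and (\ref{Dlow}), the products $\hat\kappa_1\cdots\hat\kappa_n$ converge pointwise. By Lemma \ref{tight}, the measures $\kappa_1\star\dots\star\kappa_n$ converge to some $\kappa\in\cM$, and $\mu=\kappa\star\mu_\infty$ for a limit point $\mu_\infty$ of $(\mu_n)$. The measure $\mu_\infty$ is a factor of every $\mu_n$. An indecomposable factor $\tau$ of $\mu_\infty$ would satisfy $0<D(\tau)\le2D(\kappa_{n+1})$ for all $n$, which is impossible. Hence $\mu_\infty\in I_0$, and it is Gaussian.

Finally, if $t\ne0$, then $\gamma_t$ has no atom, and neither has any convolution $\mu'\star\gamma_t$.
\end{proof}

In the flat case, this is a statement about sums of independent random matrices. For instance, let $M$ be a traceless Hermitian random matrix of size $n\ge2$ whose law is invariant under unitary conjugation. Then $M$ has the law of an independent sum of a multiple of a traceless GUE matrix and at most countably many matrices whose laws are invariant and indecomposable among invariant laws. The analogous statements hold for real symmetric and quaternionic Hermitian matrices, and for the rectangular matrices which are tangent to the Grassmannians.

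We turn to compact spaces. Let $U/K$ be an irreducible symmetric space of compact type, with $U$ connected. We say that it is of {\bf adjoint type} if $K$ is the full normalizer of $\fk$ in $U$. Equivalently, every $K$-orbit other than the origin has positive dimension. Examples are the Grassmannians of $p$-planes in $\F^{p+q}$ for $q>p$ and $\F=\R$, $\mathbf{C}$ or $\mathbf{H}$. We keep the notation $\cM$, $\delta_0$ and $\Pi$, and we denote by $m_U$ the $U$-invariant probability on $U/K$.

\begin{theorem}\label{Compact}
On an irreducible compact symmetric space of adjoint type, every $K$-invariant probability measure other than $\delta_0$ has an indecomposable factor.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\it If $\mu\ge b\,m_U$ with $0<b<1$, then $\mu\notin I_0$.}

Let $\pi=(1-b)\,\delta_0+b\,m_U$. Since $\mu=\pi\star\frac{\mu-b\,m_U}{1-b}$, it suffices to find an indecomposable factor of $\pi$. Let $\sigma$ be the normalized volume of the shell $S$ of points whose distance from the origin lies in $[R,\frac{11}{10}R]$, where $R$ is small. Put $\kappa=(1-\epsilon)\,\delta_0+\epsilon\,\sigma$.

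For small $\epsilon>0$, the Neumann series shows that $\kappa$ is invertible, and that $\kappa^{-1}-(1-\epsilon)^{-1}\delta_0$ has a density which is uniformly $O(\epsilon)$. Hence $\pi\star\kappa^{-1}=(1-b)\,\kappa^{-1}+b\,m_U\ge0$, and $\kappa$ is a factor of $\pi$.

Suppose that $\kappa=\kappa'\star\kappa''$ with $\kappa',\kappa''\ne\delta_0$. An invariant measure can have an atom only at the origin, so both factors have an atom there. Their supports are therefore contained in that of $\kappa$, and they contain points $e^{Z'}K$ and $e^{Z''}K$ of $S$, with $R\le|Z'|,|Z''|\le\frac{11}{10}R$. Averaging over $K$, we find $k$ with $|Z'+\Ad(k)Z''|\ge\sqrt2\,R$. The point $e^{Z'}ke^{Z''}K$ lies in the support of $\kappa$, and its distance from the origin is at least $\sqrt2\,R-O(R^2)$. For small $R$ this is a contradiction, so $\kappa$ is indecomposable.

\medskip\noindent{\bf Step 2.} {\it A measure $\mu\in I_0$ is a heat kernel measure $\gamma_t$, $t\ge0$, or has a nontrivial Poisson factor.}

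By Step 1, $\mu\ne m_U$. So $\int\phi\,d\mu\ne0$ for some spherical function $\phi\neq1$. The set where $|\phi|=1$ is a proper closed subgroup of $U$ containing $K$. By irreducibility its Lie algebra is $\fk$, so it equals $K$. The expansion (\ref{Taylor}) holds for every spherical function, with its own Laplace eigenvalue. Hence $1-|\phi|\ge c\,\omega$, where $\omega$ is now defined with the distance to the origin.

The function $D(\mu')=-\log|\int\phi\,d\mu'|$ thus has the properties listed in Lemma \ref{dispersion}. The semigroup $\cM$ is compact, and its elements are determined by their spherical transforms. The proof of Proposition \ref{Khin} therefore applies, with compactness in place of Lemma \ref{tight}.

\medskip\noindent{\bf Step 3.} {\it Conclusion.}

For $t>0$, the heat kernel is continuous and positive, so $\gamma_t$ dominates a positive multiple of $m_U$. The same is true of a nontrivial Poisson measure $\Pi(\nu)$. Indeed, we may assume that $\nu$ has no atom. By Ragozin's theorem \cite{Ragozin}, the convolution of $\dim U/K$ invariant measures without atoms is absolutely continuous. So some power of $\nu$ dominates a nonzero, bounded, nonnegative density $f$. The function $f\star f$ is continuous and nonzero. Since $U$ is compact and connected, a convolution power of it is positive everywhere.

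If a factor of $\mu$ dominates $b\,m_U$, then so does $\mu$. By Steps 1 and 2, the only element of $I_0$ is $\gamma_0=\delta_0$.
\end{proof}

\section{Conclusion}

The class $I_0$ is now known on all Riemannian symmetric spaces of noncompact type and on their tangent spaces. The conditions for the existence of the kernel vary with the root system, but the description of $I_0$ does not. In the proof, the type of the root system only determines the number $2\,l_0$ of factors that we use.

Two cases are not settled here. On a compact space which is not of adjoint type, the semigroup has nontrivial invertible elements, and on the sphere the measures carried by the two poles already give further elements of $I_0$. One can also ask for $I_0$ in the hypergroups attached to Heckman--Opdam functions with non-geometric multiplicities. There, one would need a version of Theorem \ref{Lower} whose proof does not use the group.

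\end{document}
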